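\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=147mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\neu}{\mathcal N}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that the twisted $L^2$-Euler characteristic\\ is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
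\maketitle

\begin{abstract}
Chen proved that the twisted $L^2$-Euler characteristic of a finite $L^2$-acyclic complex is computable when the fundamental group is residually finite and satisfies the Atiyah conjecture. We give a short proof, directly from the definition, which also computes each twisted $L^2$-Betti number. Each of these numbers is a signed sum of the nullities of three explicit matrices over the group ring, and each nullity is the integer part of an explicit trace.
\end{abstract}

\section*{Introduction}

Let $M$ be a finite connected CW complex with fundamental group $G$. To a character $\phi\colon G\to\ZZ$, Friedl and L\"uck~\cite{FL19} attach the \emph{twisted $L^2$-Betti numbers} $b_n^{(2)}(\til M;\phi)$ and their alternating sum, the \emph{twisted $L^2$-Euler characteristic} $\chi^{(2)}(\til M;\phi)$. For most $3$-manifolds, the latter is the negative of the Thurston norm of $\phi$.

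Chen~\cite{Che25} showed that this invariant can be computed, a result since used in an algorithm for the Bieri--Neumann--Strebel invariant of free-by-cyclic groups~\cite{JKS26}. His proof passes to the Linnell skew field, where the invariant is the degree of the Dieudonn\'e determinant of the universal $L^2$-torsion. Combinatorial Laplacians and the polytope homomorphism turn this degree into valuations, and Oki's matrix expansion~\cite{Oki23} turns the valuations into ranks. The ranks are then evaluated by the quantitative form of L\"uck's approximation theorem due to L\"oh and Uschold~\cite{LU23}.

The purpose of this paper is to prove Chen's theorem without these tools. We obtain it in the following slightly stronger form.

\begin{thm*}
Let $M$ be a finite connected $L^2$-acyclic CW complex whose fundamental group $G$ is residually finite and satisfies the Atiyah conjecture, and let $\phi\colon G\to\ZZ$ be a homomorphism. A single algorithm, with input $(M,\phi)$, computes all the numbers $b_n^{(2)}(\til M;\phi)$, and hence $\chi^{(2)}(\til M;\phi)$.
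\end{thm*}

Our starting point is that the twisted chain complex is defined over the ordinary Laurent polynomial ring $\neu(G)[t^{\pm1}]$, with $t$ central. We never pass to $\ker\phi$, and $\phi$ need not be primitive. Apart from the spectral theorem, we use only the basic properties of von Neumann dimension listed in Section~\ref{sec:prelim}. The proof has two parts, both built on classical ideas.

\begin{itemize}
\item \textbf{Truncation.} Up to dimension zero, every homology class is represented in a fixed finite range of powers of $t$, and the relations among these representatives come from an explicit larger range. The use of $t-1$ and the cutting of the complex into two halves follow Milnor's treatment of infinite cyclic coverings~\cite{Mil68}. The increasing chains of submodules that we stabilize are analogues of the Wong sequences of a matrix pencil~\cite{Won74,BT12} and of the iterated linear relations of Burghelea and Haller~\cite{BH17}. The resulting block matrices resemble Oki's, although no determinant is involved. Related bounds for twisted $L^2$-Betti numbers, in terms of splittings and hypersurfaces, appear in~\cite{JKS26,Che26}.

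\item \textbf{Traces.} The von Neumann nullity of a matrix is the limit of its \emph{characteristic sequence} of traces~\cite[Theorem~3.172]{Luc02}. It is known from work of Groth (see~\cite[Section~1.1]{LU23}), Grabowski~\cite{Gra15}, and L\"oh and Uschold~\cite{LU23} that this convergence is effective for the groups we consider. We include a short proof. It combines the integrality argument of~\cite{Luc94} with the power series of the logarithm, which L\"uck also uses to express determinants through characteristic sequences.
\end{itemize}

The main contribution is the first part, summarized in Proposition~\ref{prop:formula}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and writes down the twisted chain complex. Section~\ref{sec:trunc} reduces its homology to three finite matrices. In Section~\ref{sec:comp} we compute their nullities and deduce the theorem. Section~\ref{sec:final} comments on the hypotheses and on efficiency.

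\section{Preliminaries on \texorpdfstring{$L^2$}{L2}-invariants}\label{sec:prelim}

Throughout, $\neu=\neu(G)$ is the group von Neumann algebra. Modules are left modules, and matrices act on row vectors by right multiplication. Matrices with no rows or no columns are allowed.

\subsection{Von Neumann dimension}

Every $\neu$-module $X$ has a dimension $\dim X\in[0,\infty]$, with $\dim\neu=1$. We use the following standard facts~\cite[Theorems~6.7 and~6.24]{Luc02}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{add} If $Y\subseteq X$ is a submodule, then $\dim X=\dim Y+\dim X/Y$.
\item\label{cof} If $X$ is an increasing union of submodules $X_j$, then $\dim X=\sup_j\dim X_j$.
\item\label{hilb} For a $p\times q$ matrix $A$ over $\ZZ G$, the \emph{nullity}
\[
\nul A\coloneqq\dim\ker(A\colon\neu^p\to\neu^q)
\]
equals $\tr\Pi$, where $\Pi$ is the orthogonal projection onto the kernel of $A\colon\ell^2(G)^p\to\ell^2(G)^q$.
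\end{enumerate}
Here $\tr T=\sum_{i=1}^p\langle e_iT,e_i\rangle$, where $e_i$ has the identity of $G$ in position $i$ and zeros elsewhere. If $T$ is a matrix over $\QQ G$, then $\tr T$ is the sum of the coefficients of the identity in its diagonal entries.

\begin{defin}
A torsion-free group $G$ satisfies the \emph{Atiyah conjecture} if $\nul A$ is an integer for every matrix $A$ over $\ZZ G$.
\end{defin}

Clearing denominators shows that one may equally use $\QQ G$, as is done in~\cite{Che25}.

\subsection{Twisted \texorpdfstring{$L^2$}{L2}-Betti numbers}

Let $c_n$ be the number of $n$-cells of $M$. A choice of oriented lifts of the cells identifies $C_n(\til M)$ with $\ZZ G^{c_n}$, and the differentials with matrices $d_n$ over $\ZZ G$. The $L^2$-Betti number $b_n^{(2)}(\til M)$ is the dimension of $\ker d_n/\image d_{n+1}$, where the matrices act on free $\neu$-modules. The complex $M$ is \emph{$L^2$-acyclic} if all these numbers vanish.

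\begin{defin}[\cite{FL19}]
Let $G$ act on $C_*(\til M)\otimes_\ZZ\ZZ[t^{\pm1}]$ by $g\cdot(\sigma\otimes t^k)=g\sigma\otimes t^{k+\phi(g)}$. Then
\[
b_n^{(2)}(\til M;\phi)\coloneqq\dim H_n\bigl(\neu\otimes_{\ZZ G}(C_*(\til M)\otimes_\ZZ\ZZ[t^{\pm1}])\bigr).
\]
When these numbers are finite, we set $\chi^{(2)}(\til M;\phi)\coloneqq\sum_n(-1)^n\,b_n^{(2)}(\til M;\phi)$.
\end{defin}

As $\sigma$ runs over the chosen lifts and $k$ over $\ZZ$, the elements $\sigma\otimes t^k$ form a $\ZZ G$-basis, because $g\sigma\otimes t^k=g\cdot(\sigma\otimes t^{k-\phi(g)})$. The same identity shows that the complex in the definition is
\[
\cdots\longrightarrow\neu[t^{\pm1}]^{c_{n+1}}\xrightarrow{\ \partial_{n+1}\ }\neu[t^{\pm1}]^{c_n}\xrightarrow{\ \partial_n\ }\neu[t^{\pm1}]^{c_{n-1}}\longrightarrow\cdots,
\]
where $t$ is central and $\partial_n$ is obtained from $d_n$ by the substitution $g\mapsto g\,t^{-\phi(g)}$. In particular, setting $t=1$ in $\partial_n$ gives back $d_n$.

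\section{Truncating the twisted chain complex}\label{sec:trunc}

In this section we fix a degree $n$ with $b_n^{(2)}(\til M)=0$. All dimensions are taken over $\neu$.

Multiplying a differential by a power of $t$ does not change its kernel, its image, or its value at $t=1$. We may therefore assume that the entries of $\partial_n$ and $\partial_{n+1}$ are polynomials in $t$ of degree at most $\ell$, for some $\ell\ge1$. Write
\[
\partial=\partial_{n+1}\colon U\to V,\qquad Z=\ker\partial_n,\qquad B=\partial U,\qquad H=Z/B,
\]
where $U=\neu[t^{\pm1}]^{c_{n+1}}$ and $V=\neu[t^{\pm1}]^{c_n}$. Our goal is to find $\dim H=b_n^{(2)}(\til M;\phi)$.

For an interval $I\subseteq\ZZ$, let $U_I$ and $V_I$ consist of the vectors involving only the powers $t^i$ with $i\in I$. Put
\[
U^+=U_{[0,\infty)},\quad U^-=U_{(-\infty,0)},\quad V^+=V_{[0,\infty)},\quad V^-=V_{(-\infty,\ell)},\quad W=V_{[0,\ell)}.
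\]
The module $W$ is free of rank $m\coloneqq\ell c_n$, and
\begin{equation}\label{eq:cut}
U=U^+\oplus U^-,\qquad \partial U^\pm\subseteq V^\pm,\qquad V^+\cap V^-=W.
\end{equation}

\subsection{Cycles}

Let $H^\pm$ be the image of $Z\cap V^\pm$ in $H$. We first use the vanishing of $b_n^{(2)}(\til M)$ to show that either half has the full dimension of $H$.

\begin{lemma}\label{lem:finite}
We have $\dim H^+=\dim H^-=\dim H<\infty$.
\end{lemma}

\begin{proof}
Let $F$ be any matrix over $\ZZ G[t]$, and let $K_N$ be the module of polynomial vectors of degree less than $N$ in its kernel, so that $K_0=0$. Evaluation at $t=1$ maps $K_N$ to $\ker F(1)$. The kernel of this map is $(t-1)K_{N-1}$, since $t-1$ is central and is not a zero divisor. By induction, $\dim K_N\le N\nul F(1)$.

By hypothesis, $\ker d_n$ and $\image d_{n+1}$ have the same dimension $r$. Applying the bound to $F=\partial_n$ and to $F=\partial_{n+1}$ gives
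\[
\dim(Z\cap V_{[0,N+\ell)})\le(N+\ell)r,\qquad
\dim\partial U_{[0,N)}\ge N(c_{n+1}-\nul d_{n+1})=Nr.
\]
The second module lies in the first and consists of boundaries. Hence the image of $Z\cap V_{[0,N+\ell)}$ in $H$ has dimension at most $\ell r$, and $\dim H^+\le\ell r$ by~\ref{cof}.

Finally, $t$ is an $\neu$-linear automorphism of $H$, and $H$ is the increasing union both of the modules $t^{-j}H^+$ and of the modules $t^jH^-$, for $j\ge0$. So~\ref{cof} gives $\dim H=\dim H^\pm$.
\end{proof}

\begin{lemma}\label{lem:cycles}
We have $\dim H=\dim(Z\cap W)-\dim(B\cap W)$.
\end{lemma}

\begin{proof}
Suppose that cycles $z^+\in V^+$ and $z^-\in V^-$ represent the same class. Write $z^+-z^-=\partial u^++\partial u^-$ with $u^\pm\in U^\pm$. By~\eqref{eq:cut}, the class is also represented by
\[
z^+-\partial u^+=z^-+\partial u^-\in W.
\]
Thus $H^+\cap H^-$ is the image of $Z\cap W$, which is isomorphic to $(Z\cap W)/(B\cap W)$. The quotient $H/(H^+\cap H^-)$ embeds in $H/H^+\oplus H/H^-$, which has dimension zero by Lemma~\ref{lem:finite}. The claim follows from~\ref{add}.
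\end{proof}

\subsection{Boundaries}

It remains to measure $B\cap W$. Write $\partial=\sum_{j=0}^\ell A_jt^j$, and set $A_j=0$ for all other $j$. For a finite interval $I$, the restriction of $\partial$ to $U_I$ is given by the block matrix
\[
E_I=(A_{j-i})_{i\in I,\;j\in\ZZ}
\]
over $\ZZ G$. It is a finite matrix once its zero columns are discarded. Let $E_I'$ be the matrix obtained by also deleting the block columns $0\le j<\ell$, which are the coordinates of $W$. Then $\partial$ maps $\ker E_I'$ onto $W\cap\partial U_I$ with kernel $\ker E_I$, so
\begin{equation}\label{eq:null}
\dim(W\cap\partial U_I)=\nul E_I'-\nul E_I.
\end{equation}
The Atiyah conjecture tells us how large $I$ has to be.

\begin{lemma}\label{lem:boundaries}
If $G$ satisfies the Atiyah conjecture, then $\dim(B\cap W)=\dim(W\cap\partial U_{[-m,m)})$.
\end{lemma}

\begin{proof}
For $N\ge0$, put $P_N=W\cap\partial U_{[0,N)}$ and $Q_N=W\cap\partial U_{[-N,0)}$. If $u^\pm\in U^\pm$ and $\partial u^++\partial u^-\in W$, then both summands lie in $W$ by~\eqref{eq:cut}. Therefore
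\[
W\cap\partial U_{[-N,N)}=P_N+Q_N,
\]
and the increasing union of these modules is $B\cap W$.

We claim that
\begin{equation}\label{eq:rec}
P_{N+1}=W\cap(\partial U_{\{0\}}+tP_N),\qquad Q_{N+1}=W\cap(\partial U_{\{-1\}}+t^{-1}Q_N).
\end{equation}
The inclusions $\supseteq$ are clear. Write $w\in P_{N+1}$ as $\partial u_0+t\,\partial u$, with $u_0\in U_{\{0\}}$ and $u\in U_{[0,N)}$. Then $\partial u=t^{-1}(w-\partial u_0)$ lies in $V^-$ as well as in $V^+$, so $\partial u\in P_N$. Likewise, write $w\in Q_{N+1}$ as $\partial u_{-1}+t^{-1}\partial u$, with $u_{-1}\in U_{\{-1\}}$ and $u\in U_{[-N,0)}$. Then $\partial u=t(w-\partial u_{-1})$ lies in $V^+$ as well as in $V^-$, so $\partial u\in Q_N$.

By~\eqref{eq:rec}, the module $P_{N+2}/P_{N+1}$ embeds in $(\partial U_{\{0\}}+tP_{N+1})/(\partial U_{\{0\}}+tP_N)$, which is a quotient of $P_{N+1}/P_N$. So the numbers $\dim(P_{N+1}/P_N)$ are non-increasing in $N$. They are integers, by~\eqref{eq:null} and the Atiyah conjecture, and their sum is at most $\dim W=m$. Hence they vanish for $N\ge m$, and the same argument applies to the $Q_N$.

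It follows that $P_N/P_m\oplus Q_N/Q_m$ has dimension zero for all $N\ge m$. So does its quotient $(P_N+Q_N)/(P_m+Q_m)$, and we conclude by~\ref{cof}.
\end{proof}

Let $D$ be the matrix of $\partial_n\colon W\to\neu[t^{\pm1}]^{c_{n-1}}$ in the monomial bases, again without its zero columns. It is a finite matrix over $\ZZ G$, and $\nul D=\dim(Z\cap W)$. Lemmas~\ref{lem:cycles} and~\ref{lem:boundaries}, together with~\eqref{eq:null}, give the formula we were after.

\begin{prop}\label{prop:formula}
If $G$ satisfies the Atiyah conjecture and $b_n^{(2)}(\til M)=0$, then
\[
b_n^{(2)}(\til M;\phi)=\nul D+\nul E_{[-m,m)}-\nul E'_{[-m,m)}.
\]
\end{prop}

\section{Computing the twisted \texorpdfstring{$L^2$}{L2}-Euler characteristic}\label{sec:comp}

We are left with the task of computing the nullity of a matrix over $\ZZ G$. This is where residual finiteness enters.

\subsection{Nullities from traces}

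Let $A$ be a $p\times q$ matrix over $\ZZ G$. Let $\lVert A\rVert_1$ be the sum of the absolute values of all the coefficients of all its entries. By the triangle inequality, this bounds the operator norm of $A$ over $\ell^2(G)$, and also over $\ell^2(L)$ for every quotient $L$ of $G$. Choose an integer $R\ge\max\{2,\lVert A\rVert_1^2\}$ and set
\[
T=\mathrm{Id}-AA^*/R,\qquad \tau_k=\tr T^k\in\QQ,
\]
where $A^*$ is obtained by transposing $A$ and inverting the group elements.

\begin{lemma}\label{lem:trace}
If $G$ is residually finite, then for all $k\ge1$,
\[
0\le\tau_k-\nul A\le\frac{p\log R}{\log(k+1)}.
\]
In particular, if $\nul A$ is an integer, then $\nul A=\lfloor\tau_k\rfloor$ for $k=R^p$.
\end{lemma}

\begin{proof}
On $\ell^2(G)^p$ we have $0\le T\le\mathrm{Id}$, and the fixed space of $T$ is the kernel of $A$. By the spectral theorem and~\ref{hilb}, the sequence $\tau_j$ decreases to $\nul A$. It therefore suffices to prove the upper bound for $\tau_k-\tau_j$, for each $j\ge k$.

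Choose a finite quotient $L$ of $G$ in which every nontrivial element occurring in $T^k$ or $T^j$ remains nontrivial. The ordinary traces of $T^k$ and $T^j$ on $\CC[L]^p$ are then $|L|\tau_k$ and $|L|\tau_j$. On this space, $AA^*$ is a positive semidefinite integer matrix. Let $\lambda_1,\dots,\lambda_s\in(0,R]$ be its nonzero eigenvalues, with multiplicity, so that $s\le p|L|$. Their product is, up to sign, a nonzero coefficient of the characteristic polynomial, so it is at least $1$.

Put $x_i=1-\lambda_i/R\in[0,1)$. The zero eigenvalues contribute equally to the two traces, so
\[
|L|(\tau_k-\tau_j)=\sum_{i=1}^s(x_i^k-x_i^j)\le\sum_{i=1}^sx_i^k.
\]
For $x\in[0,1)$ we have $x^k\log(k+1)\le\sum_{h=1}^kx^h/h\le-\log(1-x)$. Hence
\[
|L|(\tau_k-\tau_j)\log(k+1)\le\sum_{i=1}^s\log\frac R{\lambda_i}\le s\log R\le p|L|\log R.
\]
This proves the estimate. For $k=R^p$, its right hand side is less than $1$.
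\end{proof}

\subsection{The algorithm}

As in~\cite{Che25}, the computation starts from a finite presentation of $G$, the matrices $d_n$ with entries written as integer combinations of words, and the values of $\phi$ on the generators. For a simplicial or regular CW complex, the presentation and the matrices are read off in the usual way from a maximal tree in the $1$-skeleton.

The presentation gives a solution of the word problem, by McKinsey's method~\cite{McK43}. Given a word, enumerate in parallel the consequences of the relators and the homomorphisms from $G$ to finite symmetric groups. If the word is trivial, it appears in the first list. Otherwise, by residual finiteness, it survives under a homomorphism in the second. We can therefore compute the trace of any square matrix over $\QQ G$.

For each $n=0,\dots,\dim M$, the algorithm does the following.
\begin{enumerate}[label=(\arabic*)]
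\item Substitute $g\mapsto g\,t^{-\phi(g)}$ in $d_n$ and $d_{n+1}$, clear the negative powers of $t$, and write down the three matrices of Proposition~\ref{prop:formula}.
\item For each of the three, compute the trace $\tau_k$ with $k=R^p$ and round it down. By Lemma~\ref{lem:trace} and the Atiyah conjecture, the result is its nullity.
\item Combine the three nullities as in Proposition~\ref{prop:formula} to obtain $b_n^{(2)}(\til M;\phi)$.
\end{enumerate}
It then returns the alternating sum. This establishes the result announced in the introduction.

\begin{thm}
For every finite connected $L^2$-acyclic CW complex $M$ whose fundamental group $G$ is residually finite and satisfies the Atiyah conjecture, and every homomorphism $\phi\colon G\to\ZZ$, the algorithm above terminates and outputs the numbers $b_n^{(2)}(\til M;\phi)$ and $\chi^{(2)}(\til M;\phi)$.
\end{thm}

\section{Final remarks}\label{sec:final}

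Acyclicity is used only in Lemma~\ref{lem:finite}, and only in the degree being computed. The Atiyah conjecture is used twice: to stop the chains in Lemma~\ref{lem:boundaries}, and to round the traces. In both places, a known common denominator is enough. If all nullities over $\ZZ G$ lie in $\frac1d\ZZ$ for a given $d\ge1$, the same proofs apply with the interval $[-dm,dm)$ and with $\nul A=\frac1d\lfloor d\tau_k\rfloor$ for $k=R^{dp}$. In this form the argument also covers groups with torsion.

The simplification concerns the proof, and we make no claim of efficiency. The exponent $R^p$ is far too large for practical use, as are the certified bounds in~\cite{Che25}. However, Proposition~\ref{prop:formula} is an exact identity that does not depend on residual finiteness, so it can be combined with any other method of evaluating nullities.

\end{document}
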